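\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}

\title{The Sharp Bound in the Segre--Bartocci Problem on Monomial Hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be an even positive integer other than $6$ and the powers of $2$.
Hernando and McGuire proved the conjecture of Segre and Bartocci that $x^k$
defines a hyperoval in $PG(2,q)$ for only finitely many even $q$.
The known proofs bound $q$ by a constant times $k^4$.
We prove that $q\le (3k-2)^2/2$. Hyperovals of Glynn attain this bound for
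infinitely many $k$. We also list all monomial hyperovals with
$k<\sqrt{q/2}$. The proof uses binary expansions in place of the Weil bound.
\end{abstract}

\section{Introduction}

Let $q=2^e$. A {\it hyperoval} in the Desarguesian plane $PG(2,q)$ is a set of
$q+2$ points, no three on a line. Every line meets a hyperoval in $0$ or $2$
points. In suitable coordinates a hyperoval is
$$
D(f)=\bigl\{(1,x,f(x)) : x\in GF(q)\bigr\}\cup\bigl\{(0,1,0),(0,0,1)\bigr\}
$$
for a polynomial $f$ of degree less than $q$, called an {\it o-polynomial}.
For $q>2$, all terms of an o-polynomial have even degree
\cite[Corollary 8.23]{H}. We abbreviate $D(x^k)$ to $D(k)$, and $k$ will always
be a positive even integer.

Up to projective equivalence, the known monomial hyperovals are
$$
\begin{array}{lll}
k=2^i, & (i,e)=1 & \hbox{(Segre \cite{S1})},\\
k=6, & e \hbox{ odd} & \hbox{(Segre \cite{S2})},\\
k=s+\gamma \hbox{ and } k=3s+4, & e \hbox{ odd} & \hbox{(Glynn \cite{G1})},
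\end{array}
$$
where $s=2^{(e+1)/2}$ and $\gamma$ is a power of $2$ with
$\gamma^2\equiv s \pmod{q-1}$.

Segre and Bartocci \cite{SB} conjectured that a fixed $k$ other than $2^i$ and
$6$ gives a hyperoval for only finitely many $q$. Hernando and McGuire
\cite{HM} proved this, and Zieve \cite{Z} found a second proof. Caullery and
Schmidt \cite{CS} then classified all o-polynomials of degree less than
$\frac12q^{1/4}$. Each of these arguments rests on a bound of Weil type, and
needs $q$ to exceed a constant times $k^4$. Our main result is the best
possible bound on $q$.

\begin{theo}\label{mainth}
Let $k$ be an even positive integer, not $6$ and not a power of $2$. If $D(k)$
is a hyperoval in $PG(2,q)$, then
$$
q\le \tfrac12(3k-2)^2 .
$$
For every $e\ge 11$ with $e\equiv3\pmod 4$ there is such a hyperoval for which
equality holds.
\end{theo}

The proof gives a complete list in a somewhat larger range.

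\begin{theo}\label{listth}
Suppose that $e$ is even and $k<2\sqrt q$, or that $e$ is odd and
$k<\sqrt{q/2}$. Then $D(k)$ is a hyperoval in $PG(2,q)$ if and only if one of
the following holds:
\begin{itemize}
\item[(i)] $k=2^i$ and $(i,e)=1$;
\item[(ii)] $k=6$ and $e$ is odd;
\item[(iii)] $k=(\sqrt{2q}+2)/3$ and $e\equiv 3\pmod 4$.
\end{itemize}
\end{theo}

The same proof applies to many polynomials that are not monomials.

\begin{theo}\label{polyth}
Let $f(x)=g(x^{2^i})$, where $i\ge1$ and $g\in GF(q)[x]$ has odd degree.
Suppose that $k=\deg f$ is not $6$ and not a power of $2$. If $D(f)$ is a
hyperoval in $PG(2,q)$, then $q\le\frac12(3k-2)^2$. In particular, this holds
for every o-polynomial of degree $k\equiv2\pmod4$ with $k>6$.
\end{theo}

The set $D(k)$ is a hyperoval exactly when $1+x+\cdots+x^{k-1}$ permutes
$GF(q)$ \cite[p.~505]{LN}, so the first two theorems are also statements about
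these permutation polynomials. Exponents with two or three nonzero binary
digits were classified in \cite{ChS} and \cite{V}; we do not use those results.
We do not prove the conjecture that the known list of monomial hyperovals is
complete. Nor do we improve on \cite{CS} for o-polynomials that are not of the
shape in Theorem \ref{polyth}.

We start from the criterion of Glynn \cite{G1,G2}: $D(k)$ is not a hyperoval if,
for some $y$ with $0<y<q-1$, every binary digit $1$ of $y$ is also a digit $1$
of $ky$ reduced modulo $q-1$. Following the carries in such a multiplication
around a finite graph is an idea used by Evans, Hollmann, Krattenthaler and
Xiang \cite{EHKX} for the Segre and Glynn hyperovals. Our task is to construct
$y$ for an arbitrary exponent. In most cases we join two pieces, one of length
about $\log_2k$ and one of any length at least about $\log_2k$. This is the
source of the square in Theorem \ref{mainth}.

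Section \ref{back} reduces the problem to finding a closed walk of carries.
Sections \ref{windows} and \ref{short} construct the pieces of such walks.
Section \ref{glynnrev} exhibits the hyperovals that attain the bound.
Sections \ref{part1} and \ref{part2} treat $k\equiv2$ and $k\equiv0\pmod4$, and
the three theorems are deduced at the end of Section \ref{part2}.

\section{Background}\label{back}

Except in Section \ref{glynnrev} and the final deductions, $k$ is not a power
of $2$, and we write
$$
k=\s\ell,\qquad \s=2^i,\qquad 2^m<k<2^{m+1},\qquad e=2m+\tau ,
$$
where $i\ge1$ and $\ell\ge3$ is odd. Thus $m>i$. We assume that $\tau\ge0$.

{\it Digit $j$} of an integer is the coefficient of $2^j$ in its binary
expansion. For nonnegative integers $a,b$ we write $a\preceq b$ if each digit of
$a$ is at most the corresponding digit of $b$.

\begin{defn}
Let $A,B\ge0$ and $L\ge1$ be integers. We write $A\tr{L}B$, and speak of a
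transition of length $L$, if there is an integer $y$ with
$$
0<y<2^L-1,\qquad y\preceq A+ky,\qquad
\left\lfloor \frac{A+ky}{2^L}\right\rfloor=B .
$$
A cycle is a transition $A\tr{e}A$ with $A<\s$.
\end{defn}

Here $A$ and $B$ are the carries entering and leaving a block of $L$ digits in a
multiplication by $k$.

\begin{lemma}\label{compose}
If $A\tr{L}B$ and $B\tr{L'}C$, then $A\tr{L+L'}C$.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ give the two transitions, and write $A+ky=r+2^LB$ with
$0\le r<2^L$. Then $A+k(y+2^Ly')=r+2^L(B+ky')$, so $y+2^Ly'$ gives the required
transition.
\end{proof}

The next theorem is the part of Glynn's criterion that we need. We include a
proof, which also covers the polynomials of Theorem \ref{polyth}.

\begin{theo}\label{implication}
Let $f(x)=g(x^\s)$, where $g\in GF(q)[x]$ has degree $\ell$. If there is a
cycle, then $D(f)$ is not a hyperoval in $PG(2,q)$.
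\end{theo}
\begin{proof}
Let $y$ give the cycle $A\tr{e}A$. Then $ky=r+A(q-1)$, where
$y\preceq r\le q-1$ and $1\le y\le q-2$. Put
$$
S=\sum_{x\in GF(q)} f(x)^y\,x^{q-1-r}.
$$
The sum of $x^j$ over $GF(q)$ is $1$ if $j$ is a positive multiple of $q-1$, and
is $0$ for all other $j\ge0$. So $S$ is the sum of the coefficients of
$x^{r+A'(q-1)}$ in $f^y$ for $0\le A'\le A$. Every exponent in $f^y$ is
divisible by $\s$, and so is $q$. Hence only values $A'\equiv r\equiv A\pmod\s$
contribute. Since $A<\s$, this leaves $A'=A$. Thus $S$ is the leading
coefficient of $f^y$, and $S\ne0$.

Suppose that $D(f)$ is a hyperoval. For $a\ne0$, each equation $f(x)+ax=b$ has
$0$ or $2$ solutions in $GF(q)$. Let $w=y+(q-1-r)$, so that $y\preceq w\le q-1$.
The polynomial
$$
P(T)=\sum_{x\in GF(q)}\bigl(f(x)+Tx\bigr)^w
$$
vanishes at every nonzero element of $GF(q)$, so it is a scalar multiple of
$T^{q-1}-1$. By Lucas's theorem $\binom wy$ is odd, so the coefficient of
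$T^{w-y}$ in $P$ is $S$. If $w<q-1$ then $P=0$, and if $w=q-1$ then
$0<w-y<q-1$. In both cases $S=0$, a contradiction.
\end{proof}

Our task is now to find a cycle. Taking $y=1$ gives $1\tr{m}1$, and Lemma
\ref{compose} settles the first case.

\begin{lemma}\label{tauzero}
If $\tau=0$, there is a cycle.
\end{lemma}

For $A<\s$, the lowest $i$ digits of $A+ky$ are those of $A$ and the remaining
digits are those of $\ell y$. This proves

\begin{lemma}\label{support}
Suppose that $L\ge i$, $0<y<2^L-1$ and $\lfloor y/\s\rfloor\preceq \ell y$. Then
$A\tr{L}\lfloor ky/2^L\rfloor$ for every $A<\s$ with $(y \bmod \s)\preceq A$.
\end{lemma}

\section{Windows}\label{windows}

The leading digits of $k$ enter through the numbers
$$
\rho=\frac{2^m}{k},\qquad \eps=1-\rho,\qquad N=\s\eps=n+\theta,
$$
where $n=\lfloor N\rfloor$. We have $0<\eps<\frac12$. In lowest terms $\eps$ has
the odd denominator $\ell>1$, so $\eps\ne\frac14$ and $0<\theta<1$.

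The trailing digits of $k$ enter through the numbers $\ph_0=0$ and
$$
\ph_t=\frac{\ell^{-1}\bmod 2^t}{2^t}\in(0,1)\qquad(t\ge1).
$$
For $t\ge1$ the number $\ph_t$ is an odd multiple of $2^{-t}$. In particular
$\ph_1=\frac12$. For all $t\ge0$ we have $2\ph_{t+1}\equiv\ph_t\pmod1$.

For $0\le H<\s$ let $H^*=\s-1-H$. This complements the lowest $i$ digits, so it
reverses $\preceq$. For $0\le H\le\s-2$ define the {\it window}
$$
I_H=\bigl(N+H\rho,\ N+(H+1)\rho\bigr]\subset(0,\s).
$$
The real numbers not congruent modulo $1$ to a point of $I_H$ form the set
$$
J_H=\bigl(N+H\rho-\eps,\ N+H\rho\bigr]+\Z ,
$$
which modulo $1$ is a half-open arc of length $\eps$.

\begin{lemma}\label{window}
Let $t\ge0$ and $z\in I_H$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $z\equiv\ph_t\pmod 1$;
\item[(b)] $z\equiv\ph_t+\ph_d\pmod1$, where $1\le d\le\min(t,i)$ and
$2^{i-d}\preceq\lceil z\rceil-1$.
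\end{itemize}
Let $y=2^t(\s-z)$. Then $A\tr{m+t}H^*$ for every $A<\s$ with
$(y\bmod\s)\preceq A$, and in particular for $A=\s-1$.
\end{lemma}
\begin{proof}
The number $y$ is an integer with $0<y<2^{t+i}\le 2^{m+t-1}$. We have
$$
\frac{ky}{2^{m+t}}=\frac{\s-z}{\rho}=\s-\frac{z-N}{\rho},
$$
and this has integer part $H^*$ because $z\in I_H$. By Lemma \ref{support} it
remains to show that $\lfloor y/\s\rfloor\preceq\ell y$. Note that
$\lfloor y/\s\rfloor<2^t$.

In case (a) we have $\ell y\equiv-1\pmod{2^t}$, so the lowest $t$ digits of
$\ell y$ are all $1$. In case (b) we have $\ell y\equiv-1-2^{t-d}\pmod{2^t}$, so
they are all $1$ except digit $t-d$. But digit $t-d$ of $\lfloor y/\s\rfloor$ is
digit $i-d$ of $\lfloor y/2^t\rfloor=(\lceil z\rceil-1)^*$, which is $0$.
\end{proof}

\begin{defn}
We call $H$ $t$-reachable if $\s-1\tr{m+t}H^*$. An integer $t\ge0$ is good if
$0$ is $t$-reachable, and bad otherwise.
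\end{defn}

\begin{coro}\label{reach}
Let $t\ge0$ and $0\le H\le\s-2$.
\begin{itemize}
\item[(i)] If $H$ is not $t$-reachable, then $\ph_t\in J_H$.
\item[(ii)] Let $1\le d\le\min(t,i)$, and suppose that
$2^{i-d}\preceq\lceil z\rceil-1$ for all $z\in I_H$. If $H$ is not
$t$-reachable, then $\ph_t+\ph_d\in J_H$ and $2^{-d}<\eps$.
\item[(iii)] Let $\s\ge4$. Some $z\equiv\ph_t\pmod1$ lies in $I_0\cup I_1$, so
$0$ or $1$ is $t$-reachable. If $\eps\le\frac13$, then some
$z\equiv\ph_t\pmod 1$ lies in $I_0\cup I_2$, so $0$ or $2$ is $t$-reachable.
\end{itemize}
\end{coro}
\begin{proof}
Part (i) and the first claim of (ii) follow from Lemma \ref{window}. If $\ph_t$
and $\ph_t+\ph_d$ both lie in $J_H$, then $\ph_d$ is at distance less than
$\eps$ from an integer, so $2^{-d}<\eps$. For (iii), the interval $I_0\cup I_1$
has length $2\rho>1$. Also $J_2=J_0-2\eps$, which is disjoint from $J_0$ when
$3\eps\le1$.
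\end{proof}

Lemma \ref{compose} gives our usual way of making a cycle.

\begin{lemma}\label{close}
Let $0\le u\le\tau$. If $H^*\tr{m+u}\s-1$ and $H$ is $(\tau-u)$-reachable, then
there is a cycle. In particular, there is a cycle if $\tau$ is a sum of two good
integers.
\end{lemma}

\section{Short Transitions and Bad Integers}\label{short}

We first find transitions of length $m$ or $m+1$ that end at $\s-1$.

\begin{lemma}\label{shorttr}
\begin{itemize}
\item[(i)] If $\theta\ge\eps$, then $H^*\tr{m}\s-1$ for every $H\preceq n$. In
particular $0$ is good.
\item[(ii)] Suppose that $\theta\notin[\frac12,\frac12+\eps)$. Let $n'=n$ if
$\theta<\frac12$, and $n'=n+1$ otherwise. Then $H^*\tr{m+1}\s-1$ for every
$H<\s$ with $H\preceq 2n'$. In particular $1$ is good.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{window}(a) to the window $I_0=(N,N+\rho]$. For (i) take $t=0$
and $z=n+1$, so that $y=n^*$. For (ii) take $t=1$ and $z=n'+\frac12$, so that
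$y=2\s-1-2n'$.
\end{proof}

Next we restrict consecutive bad integers.

\begin{lemma}\label{consec}
Suppose that $\theta\ge2\eps$. If $t$ and $t+1$ are both bad, then
$$
1-\eps<\ph_{t+1}\le\theta .
$$
\end{lemma}
\begin{proof}
By Corollary \ref{reach}(i), both $\ph_t$ and $\ph_{t+1}$ lie in
$(\theta-\eps,\theta]$. Since $\ph_{t+1}\equiv\ph_t-\ph_{t+1}\pmod1$, the number
$\ph_{t+1}$ is at distance less than $\eps$ from an integer. As
$\ph_{t+1}>\theta-\eps\ge\eps$, that integer is $1$.
\end{proof}

\begin{lemma}\label{nzero}
If $n=0$, then $0$ is good and no two consecutive integers are bad.
\end{lemma}
\begin{proof}
Here $\theta=\s\eps\ge2\eps$ and $\eps<1/\s$. So $0$ is good by Lemma
\ref{shorttr}(i). Suppose that $t$ and $t+1$ are bad. Lemma \ref{consec} gives
$2^{-t-1}\le1-\ph_{t+1}<\eps$, so $t+1>i$. Let $z=\ph_{t+1}+\ph_i$. Since
$1/\s\le\ph_i\le1-1/\s$, we have
$$
1<z\le\theta+1-1/\s<\theta+\rho .
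$$
Hence $z\in I_0$ and $\lceil z\rceil-1=1$. Lemma \ref{window}(b) with $d=i$ shows
that $t+1$ is good, a contradiction.
\end{proof}

\section{Glynn Revisited}\label{glynnrev}

The extremal hyperovals are Glynn's, written in other coordinates.

\begin{theo}[Glynn]\label{extremal}
Let $e\equiv3\pmod4$ and $k=(\sqrt{2q}+2)/3$. Then $k$ is an even integer and
$D(k)$ is a hyperoval in $PG(2,q)$.
\end{theo}
\begin{proof}
The number $s=\sqrt{2q}$ is a power of $4$, so $k=(s+2)/3$ is an even integer.
Let $K=3s+4$. By \cite{G1}, $D(K)$ is a hyperoval, and hence $(K-1,q-1)=1$. We
have
$$
(K-1)k=(s+1)(s+2)=2q+3s+2\equiv K\pmod{q-1}.
$$
For $x\ne0$ and $u=x^{K-1}$, the point $(1,u,u^k)$ is therefore
$(x^{-K},x^{-1},1)$. So reversing the coordinates maps $D(K)$ onto $D(k)$.
\end{proof}

\begin{remark}\label{remext}
For $e=3,7,11,15,\ldots$ these exponents are $2,6,22,86,\ldots$. From $e=11$
onwards they are neither $6$ nor powers of $2$, and they satisfy $e=2m+3$ and
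$3k=2^{m+2}+2$.
\end{remark}

\section{The case $k\equiv2\pmod4$}\label{part1}

In this section $\s=2$. Thus $n=0$, $\theta=2\eps$ and $I_0=(2\eps,1+\eps]$. We
first show that if there is no cycle, then $k$ resembles $6$ at both ends of its
binary expansion.

\begin{lemma}\label{likesix}
Suppose that $\tau\ge2$ and there is no cycle. Then $\tau$ is odd,
$k\equiv6\pmod{16}$, and
$$
\tfrac14<\eps<\ph_\tau=\tfrac13(1+2^{-\tau})\le\tfrac38 .
$$
\end{lemma}
\begin{proof}
We use Lemmas \ref{close} and \ref{nzero}. Suppose that some odd $t\le\tau$ is
good, and take the least one. Then $t-1$ is good, because either $t=1$ or $t-2$
is bad. One of $\tau-t$ and $\tau-t+1$ is good as well, which gives a cycle. So
every odd $t\le\tau$ is bad. If $\tau$ were even, then $\tau$ and $0$ would be
good, again giving a cycle. Hence $\tau$ is odd and $\tau\ge3$.

Let $t\le\tau$ be odd. By Corollary \ref{reach}(i), $\eps<\ph_t\le2\eps$. If
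$\ph_t>\frac12$, then $z=\ph_t+\frac12$ lies in $I_0$ and $\lceil z\rceil-1=1$,
so $t$ is good by Lemma \ref{window}(b). Therefore $\ph_t\le\frac12$. The case
$t=1$ gives $\eps\ge\frac14$, and so $\eps>\frac14$.

Thus $\ph_t\in(\frac14,\frac12]$ for all odd $t\le\tau$. For $t\ge3$ the
congruence $4\ph_t\equiv\ph_{t-2}\pmod1$ now forces $4\ph_t=1+\ph_{t-2}$. By
induction $\ph_t=\frac13(1+2^{-t})$. In particular $\ph_3=\frac38$, which says
that $\ell\equiv3\pmod8$.
\end{proof}

\begin{theo}\label{twomodfour}
Suppose that $k\equiv2\pmod4$, $k>6$ and $\tau\ge2$. Then there is a cycle,
unless $\tau=3$ and $3k=2^{m+2}+2$.
\end{theo}
\begin{proof}
Assume that there is no cycle. By Lemma \ref{likesix}, $\tau\ge3$ is odd,
$\frac58<\rho<\frac34$ and $k\equiv6\pmod{16}$. Since $k>6$ we have $m\ge4$. Put
$p=m+\tau-3$. We claim that no integer $y$ satisfies
\begin{equation}\label{forbid}
0<y<2^p,\qquad y\preceq1+ky,\qquad \frac{ky}{2^p}\in[7,16)+16\Z .
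\end{equation}

Given such a $y$, let $c=\lfloor ky/2^p\rfloor=\lfloor(1+ky)/2^p\rfloor$. If
$c\equiv7\pmod{16}$, put $y'=9$; then $c+ky'\equiv13\pmod{16}$. Otherwise put
$y'=8$; then $c+ky'\equiv c\pmod{16}$. In both cases $y'\preceq c+ky'$, so
$Y=y+2^py'$ satisfies $Y\preceq1+kY$. Also $1\le Y/2^{p+3}<\frac54$, so
$$
\frac{kY}{2^e}=\frac{Y}{2^{p+3}\rho}\in(1,2).
$$
Thus $Y$ gives a cycle $1\tr{e}1$. This proves the claim.

\medskip
Suppose that $\tau\ge5$, and let $y=2^\tau(1-\ph_\tau)<2^p$. Then
$1+ky\equiv-1\pmod{2^{\tau+1}}$, so $y\preceq1+ky$. Moreover
$ky/2^p=8(1-\ph_\tau)/\rho$. This is less than $8$ because $\ph_\tau>\eps$. It
is at least $7$ because $\ph_\tau\le\frac{11}{32}$ and $\rho<\frac34$. So $y$
satisfies (\ref{forbid}), which is impossible.

\medskip
Hence $\tau=3$ and $p=m$. Write $k/2^m=\frac43+\eta$, where
$0<\eta<\frac4{15}$. The even integer
$$
R=3k-2^{m+2}-2=3\eta2^m-2
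$$
is divisible by $16$ and satisfies $0\le R<2^m$. We must show that $R=0$.
Suppose not, and let $2^\nu$ be the largest power of $2$ dividing $R$. Then
$4\le\nu<m$ and
$$
3k\equiv2+2^\nu\pmod{2^{\nu+1}} .
$$
Define $y<2^m$ as follows.
\begin{itemize}
\item If $\nu$ is even, let $y=2^\nu+3\equiv7\pmod{12}$. Then
$1+ky\equiv y\pmod{2^{\nu+1}}$.
\item If $\nu$ is odd, let $y=2^\nu+1\equiv9\pmod{12}$. Then
$1+ky\equiv1+k\pmod{2^{\nu+1}}$. Digit $\nu$ of $k$ is $1$, because
$k\equiv(5\cdot2^\nu+2)/3\pmod{2^{\nu+1}}$.
\end{itemize}
In both cases $y\preceq1+ky$, and modulo $16$ the number $ky/2^m$ is
$\frac{28}3+\eta y$ or $12+\eta y$. Since (\ref{forbid}) fails, $\eta y\ge4$.
Consequently
$$
\eta(2^{\nu-1}-3)\ge\frac{4(2^{\nu-1}-3)}{2^\nu+3}>\frac13 .
$$

Let $\mu\ge3$ be the least odd integer with $\eta(2^\mu-3)\ge\frac13$. Then
$\mu\le\nu$. Now take $y=2^\mu-3\equiv5\pmod{12}$. We have
$1+ky\equiv1-3k\equiv-1\pmod{2^\mu}$, so $y\preceq1+ky$. Also $\eta y<2$: for
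$\mu=3$ this follows from $\eta<\frac4{15}$, and for $\mu\ge5$ it follows from
$y\le6(2^{\mu-2}-3)$ and the choice of $\mu$. Modulo $16$, the number $ky/2^m$
is therefore $\frac{20}3+\eta y\in[7,9)$. So (\ref{forbid}) holds, a
contradiction.
\end{proof}

By Remark \ref{remext}, the exception in this theorem cannot be removed.

\section{The case $k\equiv0\pmod4$}\label{part2}

In this section $\s\ge4$ and $\tau\ge2$. We show that there is always a cycle.
The argument depends on whether Lemma \ref{shorttr}(ii) is available.

\begin{lemma}\label{typeone}
If $\theta\notin[\frac12,\frac12+\eps)$, there is a cycle.
\end{lemma}
\begin{proof}
By Lemma \ref{shorttr}(ii), $1$ is good. Three situations are settled at once by
Lemma \ref{close}.
\begin{itemize}
\item Suppose that $n=0$. By Lemma \ref{nzero}, $0$ is good, and so is one of
$\tau-1$ and $\tau$.
\item Suppose that $n$ is odd and $\theta\ge\eps$. Lemma \ref{shorttr}(i)
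applies to $H=0$ and $H=1$, and one of these is $\tau$-reachable by Corollary
\ref{reach}(iii).
\item Suppose that $\eps\le2^{-\tau}$. The numbers $\ph_0,\ldots,\ph_\tau$ are
distinct multiples of $2^{-\tau}$ in $[0,1)$, so at most one lies in $J_0$. Hence
one of the disjoint sets $\{0,\tau\}$ and $\{1,\tau-1\}$ consists of good
integers.
\end{itemize}
So assume that $n\ge1$, that $\eps>2^{-\tau}$, and that $\theta<\eps$ if $n$ is
odd.

Let $H$ be the power of $2$ with $n<H\le2n$. Since $n<\s/2$, we have
$H\le\s/2$. In the notation of Lemma \ref{shorttr}(ii) we have $H\preceq2n'$,
because $n'=n+1$ can occur only for even $n$. Thus $H^*\tr{m+1}\s-1$, and it
suffices to show that $H$ is $(\tau-1)$-reachable.

The left endpoint of $I_H$ is $H+(\s-H)\eps>H$. The right endpoint is
$$
H+n+1+\theta-(H+1)\eps .
$$
This is less than $2H$ if $n\le H-2$. It is also less than $2H$ if $n=H-1$,
since then $n$ is odd and $\theta<\eps$. So $H\preceq\lceil z\rceil-1$ for all
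$z\in I_H$. Write $H=2^{i-d}$. Then
$$
2^{-d}=H/\s>N/\s=\eps>2^{-\tau},
$$
so $1\le d\le\min(\tau-1,i)$. By Corollary \ref{reach}(ii), $H$ is
$(\tau-1)$-reachable.
\end{proof}

\begin{lemma}\label{typetwo}
If $\frac12\le\theta<\frac12+\eps$, there is a cycle.
\end{lemma}
\begin{proof}
Here $\theta>\eps$. By Lemmas \ref{shorttr}(i) and \ref{close}, $0$ is good, and
there is a cycle as soon as some $H\preceq n$ is $\tau$-reachable. We divide the
proof into five cases, assuming in each that the earlier ones do not apply.

\medskip\noindent
{\it Case 1: $\eps\ge\frac13$.} Then $\s/4\le n<\s/2$, so $H=\s/4$ satisfies
$H\preceq n$. The left endpoint of $I_H$ is $\s(1+3\eps)/4\ge\s/2$. Corollary
\ref{reach}(ii) with $d=1$ shows that $H$ is $\tau$-reachable.

\medskip\noindent
{\it Case 2: $n\not\equiv0\pmod4$.} Then $1\preceq n$ or $2\preceq n$, and
Corollary \ref{reach}(iii) applies.

\medskip\noindent
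{\it Case 3: $\ell\equiv3\pmod4$.} Let $t=e-m\ge2$. By Corollary
\ref{reach}(iii), there are $H\in\{0,2\}$ and $z\in I_H$ with
$z\equiv\ph_t\pmod1$. The integer $y=2^t(\s-z)$ satisfies
$\ell y\equiv-1\pmod4$, so $y\equiv1\pmod4$. Thus $(y\bmod\s)\preceq H^*$, and
Lemma \ref{window} gives the cycle $H^*\tr{e}H^*$.

\medskip\noindent
{\it Case 4: $\theta<\frac23$.} Now $\eps<\frac13$, $n\equiv0\pmod4$ and
$\ell\equiv1\pmod4$. Hence $\s-3n$ is a positive multiple of $4$, and
$2^m\ge4\s$. Let $y=3\s-3n-2$. Then $\lfloor y/\s\rfloor=2$ and
$\ell y\equiv2\pmod4$, so $\lfloor y/\s\rfloor\preceq\ell y$. Also
$$
\frac{ky}{2^m}=3\s-\frac{2-3\theta}{\rho},\qquad 0<2-3\theta\le\tfrac12<\rho .
$$
Since $y$ is even, Lemma \ref{support} gives $A\tr{m}3\s-1$ for both $A=\s-2$ and
$A=\s-1$.

To return, let $y'$ run through the integers with $\ell y'\equiv-3\pmod{2^\tau}$.
The numbers $(3\s-1+ky')/2^{m+\tau}$ form an arithmetic progression with
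difference $1/\rho<2$, so one of them lies in $[\s-2,\s)$. For this choice we
have $0<y'<2^{\tau+i}$, because $3\s-1<2^m$ and $k>2^m$. Furthermore
$$
3\s-1+ky'=\s(3+\ell y')-1\equiv-1\pmod{2^{\tau+i}},
$$
so $y'\preceq3\s-1+ky'$. Thus $3\s-1\tr{m+\tau}A$ for some
$A\in\{\s-2,\s-1\}$, and Lemma \ref{compose} gives a cycle.

\medskip\noindent
{\it Case 5: $\theta\ge\frac23$.} Now $\frac16<\eps<\frac13$, so
$\theta>2\eps$ and
$$
J_0\subset\bigl(\tfrac13,\tfrac56\bigr)+\Z .
$$
We have $n\ne0$, since otherwise $4\eps\le\theta<\frac12+\eps$ and
$\eps<\frac16$. So $n\ge4$ and $i\ge4$. Let $d\in\{2,3\}$ satisfy
$2^{-d}<\eps<2^{1-d}$. Then $2^{i-d}\preceq n$. For $z\in I_0$ the integer
$\lceil z\rceil-1$ is $n$ or $n+1$, and $n$ is even. Hence, by Corollary
\ref{reach},
\begin{equation}\label{both}
\hbox{every bad $t\ge d$ has $\ph_t\in J_0$ and $\ph_t+\ph_d\in J_0$.}
\end{equation}

Since $\ell\equiv1\pmod4$, we have $\ph_2=\frac14\notin J_0$, so $2$ is good.
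Next, $\ph_3$ is $\frac18$ or $\frac58$. In the first case $\ph_3\notin J_0$. In
the second case $\ph_3+\ph_d$ is $\frac78$ or $\frac54$, and neither is in $J_0$.
So $3$ is good.

Suppose that $t$ and $t+1$ are both bad. Lemma \ref{consec} gives
$1-\eps<\ph_{t+1}\le\theta<\frac12+\eps$. Hence $\eps>\frac14$, $d=2$ and
$\frac23<\ph_{t+1}<\frac56$, and in particular $t+1\ge2$. But then
$\ph_{t+1}+\ph_2\in(\frac{11}{12},\frac{13}{12})$, contradicting (\ref{both}).

So $0$, $2$ and $3$ are good, and no two consecutive integers are bad. Therefore
$\tau$ is a sum of two good integers: either $\tau=0+2$, or $\tau\ge3$ and one of
$\tau-2$ and $\tau-3$ is good. Lemma \ref{close} gives a cycle.
\end{proof}

We can now put the cases together.

\begin{theo}\label{final}
Let $f(x)=g(x^{2^i})$, where $i\ge1$ and $g\in GF(q)[x]$ has odd degree. Suppose
that $k=\deg f$ is not $6$ and not a power of $2$, and let
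$m=\lfloor\log_2k\rfloor$. If $D(f)$ is a hyperoval in $PG(2,2^e)$, then one of
the following holds:
\begin{itemize}
\item[(i)] $e<2m$ or $e=2m+1$;
\item[(ii)] $e=2m+3$ and $3k=2^{m+2}+2$.
\end{itemize}
\end{theo}
\begin{proof}
If neither holds, then there is a cycle by Lemma \ref{tauzero}, Theorem
\ref{twomodfour}, Lemma \ref{typeone} or Lemma \ref{typetwo}. This contradicts
Theorem \ref{implication}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainth} and \ref{polyth}]
Theorem \ref{final} applies to the polynomials of Theorem \ref{polyth}. These
include $x^k$ and, by \cite[Corollary 8.23]{H}, the o-polynomials of degree
$k\equiv2\pmod4$ with $k>6$. In case (i) we have
$q\le2^{2m+1}<2k^2\le\frac12(3k-2)^2$. In case (ii) we have
$q=\frac12(3k-2)^2$. Theorem \ref{extremal} and Remark \ref{remext} give the
hyperovals for which equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{listth}]
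The set $D(2^i)$ is a hyperoval if and only if $(i,e)=1$, and $D(6)$ is a
hyperoval if and only if $e$ is odd; see \cite{S1,S2} or \cite[Section 5]{HM}.
The exponents in (iii) give hyperovals by Theorem \ref{extremal}.

Now suppose that $D(k)$ is a hyperoval, where $k$ is in the stated range and is
neither $6$ nor a power of $2$. The range gives $e\ge2m$ if $e$ is even, and
$e\ge2m+3$ if $e$ is odd. So case (ii) of Theorem \ref{final} holds, and
$3k=\sqrt{2q}+2$. Since $3$ divides $2^{m+2}+2$, the integer $m$ is even. Hence
$e=2m+3\equiv3\pmod4$.
\end{proof}

\end{document}
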